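# An optimal entropy production inequality for driven open systems: the cost of suppressing adiabatic fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy production of a driven open system obeying a master equation splits into an adiabatic and a nonadiabatic part. Fluctuation theorems show that, on average, the total is at least the adiabatic part. We determine the smallest possible gap in this inequality, over all finite networks, protocols and initial conditions, for a given mean $U$ and variance $V$ of the adiabatic part. The gap is the value of a one-dimensional convex variational problem, and it is positive exactly when $V<2U$. It behaves as $2/V$ for $1\ll V\ll U$ and diverges as $\frac12\ln(1/V)$ when $V\to0$. We derive closed-form inequalities, valid at any driving speed, that are sharp in these limits and do not follow from the integral or detailed fluctuation theorems. Electron counting in a single-level quantum dot provides an example within a factor of two of the optimum at small $V$.

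## I. Introduction

Fluctuation theorems (FTs) refine the second law into identities for the entropy produced along single trajectories. For a driven system in contact with several reservoirs, Esposito, Harbola and Mukamel [1], building on Refs. [2,3], split the total entropy production (EP) into an adiabatic and a nonadiabatic part. They proved an integral FT for each of the three quantities and deduced the universal inequality $\Delta S_{tot}\ge\Delta S_a$. Detailed [4], joint [5] and martingale [6] versions of these FTs are now known.

Two later developments bear on this inequality. The first bounds its gap, the nonadiabatic EP, using kinetic information such as the dynamical activity [7] or time-resolved currents [8,9]. The second is the thermodynamic uncertainty relation, by which the variance of the EP in a steady state is at least twice its mean [10,11]. Its extensions to driven systems involve the response to a change of protocol speed or duration [12–14], or a different, geometric splitting of the EP [8,15]. Chun and Noh [16] asked whether the adiabatic EP retains the factor of two away from the steady state, and found that the steady-state argument breaks down. A related trade-off between work fluctuations and dissipation is known for a single reservoir [17], where the adiabatic EP vanishes.

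In this paper we show that the gap and the factor of two are linked. If $U$ and $V$ are the mean and variance of the adiabatic EP, then every driven master equation (ME) satisfies

$$\Delta S_{tot}\ \ge\ \Delta S_a+\mathcal N(U,V).\tag{1}$$

The function $\mathcal N$ does not depend on the rates, the duration or the number of states, and it is positive exactly when $V<2U$. We also construct protocols that approach every triple $(U,V,\Delta S_{tot})$ allowed by (1). The inequality is therefore optimal. The bound of Ref. [1] and the steady-state variance bound are both recovered from it.

Sections II and III define the model and the entropies. Section IV reduces an arbitrary process to two functions of one variable. Section V derives (1) and its explicit forms, Sec. VI treats a quantum dot, and Sec. VII concludes. Appendices A and B contain estimates, and Appendix C constructs the protocols.

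## II. The master equation

The system has finitely many states $x$. A transition $e:x\to y$ is specified by its two states and by the reservoir that causes it. Its reverse through the same reservoir is $\bar e$. The ME is

$$\dot p_x=\sum_{e\text{ from }x}(K_{\bar e}-K_e),\qquad K_e=W_e(t)\,p_x(t).\tag{2}$$

We assume that $[0,T]$ splits into finitely many closed intervals, on each of which the rates are continuous, the network is connected, and each pair $W_e,W_{\bar e}$ is either positive or identically zero. Sudden switches between intervals are allowed. The initial distribution is arbitrary, and $p_x(t)>0$ for $t>0$.

Let $\pi_x(t)$ be the steady state of the rates frozen at time $t$, and set

$$Q_e=W_e\pi_x,\qquad J_e=Q_e-Q_{\bar e},\qquad h_x=p_x/\pi_x .$$

We write $\sum_{e>0}$ for a sum over one member of each pair $e,\bar e$. Stationarity of $\pi$ means that

$$\sum_{e\text{ from }x}J_e=0,\quad\text{or equivalently}\quad\sum_{e>0}J_e(f_y-f_x)=0\ \text{ for all }f.\tag{3}$$

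## III. The entropies

With $k_B=1$, the *adiabatic* and *nonadiabatic trajectory EPs* are [1]

$$\Delta s_a=\sum_{\rm jumps}a_e,\quad a_e=\ln\frac{Q_e}{Q_{\bar e}},\qquad
\Delta s_{na}=\ln\frac{p_{x(0)}(0)}{p_{x(T)}(T)}+\sum_{\rm jumps}\ln\frac{\pi_y}{\pi_x},$$

where each summand is evaluated at the time of the jump. Their sum is $\Delta s_{tot}$. For a positive initial distribution, the three FTs of Ref. [1] are

$$\langle {\rm e}^{-\Delta s_{tot}}\rangle=\langle {\rm e}^{-\Delta s_{na}}\rangle=\langle {\rm e}^{-\Delta s_a}\rangle=1.\tag{4}$$

We study the three numbers

$$U=\Delta S_a=\langle\Delta s_a\rangle,\qquad V={\rm Var}\,\Delta s_a,\qquad
N=\Delta S_{tot}-\Delta S_a=\int_0^T\!dt\sum_eK_e\ln\frac{h_x}{h_y},\tag{5}$$

and assume $U>0$ and $N<\infty$.

Two standard properties will be needed. First, by (3), the adiabatic EP rate is nonnegative in each state separately:

$$\sum_{e\text{ from }x}W_ea_e=\sum_{e\text{ from }x}W_e\,(a_e-1+{\rm e}^{-a_e})\ge0.\tag{6}$$

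Second, an interval of constant rates that takes $p$ to $p'$ contributes to $N$ the amount

$$H(p\|\pi)-H(p'\|\pi),\qquad H(p\|\pi)=\sum_xp_x\ln\frac{p_x}{\pi_x}.\tag{7}$$

## IV. Trajectory entropies and their profile

### A. The remaining adiabatic entropy

Let $u_x(t)$ be the mean adiabatic EP during $[t,T]$, given that the state at time $t$ is $x$. It is nonnegative by (6), and it solves the backward equation

$$\dot u_x=-\sum_{e\text{ from }x}W_e\xi_e,\qquad \xi_e=a_e+u_y-u_x,\qquad u_x(T)=0.\tag{8}$$

The random variable $u_{in}=u_{x(0)}(0)$ has mean $U$. By (8), the adiabatic EP accumulated up to time $t$, plus $u_{x(t)}(t)$, is a martingale with jumps $\xi_e$. It runs from $u_{in}$ to $\Delta s_a$, so

$$V={\rm Var}\,u_{in}+\int_0^T\!dt\sum_eK_e\xi_e^2.\tag{9}$$

This variance identity is also the basis of Refs. [13,14].

Let $f$ be smooth and $\phi(u)=\int_0^uf$. Integrating the time derivative of $\sum_xp_x\phi(u_x)$ with (2) and (8) gives

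$$\langle\phi(u_{in})\rangle=\int_0^T\!dt\sum_eK_e\big[f(u_x)\xi_e-\phi(u_y)+\phi(u_x)\big].\tag{10}$$

### B. Interpolating the jumps

We now replace each pair of transitions by a segment $0\le\theta\le1$, as is done for random walks on metric graphs [18]. For $e>0$ define

$$K(\theta)=(1-\theta)K_e+\theta K_{\bar e},\qquad Q(\theta)=(1-\theta)Q_e+\theta Q_{\bar e},$$

$$h(\theta)=\frac{K(\theta)}{Q(\theta)},\qquad u(\theta)=u_x+\theta\xi_e+\ln\frac{Q(\theta)}{Q_e}.$$

Then $h$ runs from $h_x$ to $h_y$, and $u$ runs from $u_x$ to $u_y$. Since $u$ is concave, it is nonnegative. We also define

$$v=\frac{J_e}{Q},\qquad g=-\partial_\theta u=v-\xi_e,\qquad w=\partial_\theta\ln h,\qquad
[\![X]\!]=\int_0^T\!dt\sum_{e>0}\int_0^1\!d\theta\,KX .$$

The following four identities are exact:

$$[\![f(u)v^2-f'(u)g^2]\!]=\langle\phi(u_{in})\rangle,\tag{11}$$

$$[\![f'(u)\,vg]\!]=[\![f(u)\,vw]\!],\tag{12}$$

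$$2[\![(v-g)^2]\!]=V-{\rm Var}\,u_{in},\tag{13}$$

$$[\![w^2]\!]=N.\tag{14}$$

To prove them, put $I_e=K_e-K_{\bar e}=-\partial_\theta K$, and note that $Kv=J_eh$ and $\partial_\theta^2u=-v^2$.

For (11), these relations give

$$K(fv^2-f'g^2)=-K\partial_\theta^2\phi(u)=-\partial_\theta\big[Kf(u)\xi_e+I_e\phi(u)-J_ehf(u)\big].$$

After integration over $\theta$, the first two terms give the contributions of $e$ and $\bar e$ to (10). The third sums to zero by (3).

For (12), we have $Kv(fw-f'g)=\partial_\theta[J_ehf(u)]$, which again sums to zero. Equation (13) is (9), because $v-g=\xi_e$ and $2\int_0^1K\,d\theta=K_e+K_{\bar e}$. Finally, $Kw=J_eh-I_e$, so

$$\int_0^1Kw^2d\theta=J_e(h_y-h_x)+I_e\ln\frac{h_x}{h_y}.$$

Summing with (3) and (5) gives (14).

### C. The profile

We next resolve the bracket according to the value of $u$. Define $m,j,D_0,\chi$ by requiring, for all bounded $f$,

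$$[\![fv^2]\!]=\int fm\,du,\quad[\![fvg]\!]=\int fj\,du,\quad[\![fg^2]\!]=\int fD_0\,du,\quad[\![fvw]\!]=\int f\chi\,du.$$

These densities exist because, on each segment, either $v=g=0$ or $\partial_\theta u$ has at most one zero. They are integrable and have compact support in $[0,\infty)$.

The Cauchy–Schwarz inequality on small intervals of $u$ gives $j^2\le mD_0$ almost everywhere. For any bounded $Y(u)$, the inequality $[\![(w-Yv)^2]\!]\ge0$ gives $\int(2Y\chi-Y^2m)\le N$. Taking the supremum over $Y$ yields $\int\chi^2/m\le N$, with the convention $0/0=0$.

Equations (11) and (12) state that, as distributions on the whole real line,

$$m+D_0'=\mathbf 1_{u>0}\,{\rm Prob}(u_{in}>u),\qquad j'=-\chi .$$

Hence $j$ and $D_0$ are absolutely continuous and vanish at $u=0$. Moreover $\int m=U$ and $D_0(u)=\langle\min(u,u_{in})\rangle-\int_0^um$.

It is convenient to absorb the initial variance by defining

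$$D(u)=\min(u,U)-\int_0^um.\tag{15}$$

Jensen's inequality gives $D\ge D_0$, and direct integration gives $2\int(D-D_0)={\rm Var}\,u_{in}$.

This leads to a definition. A *profile of mass $U$* is a pair $(m,j)$ of compactly supported functions on $[0,\infty)$ such that:

- $m\ge0$ and $\int m=U$;
- $j$ is absolutely continuous and $j(0)=0$;
- the function (15) satisfies $D\ge0$ and $j^2\le mD$ almost everywhere.

To a profile we associate $r=m-2j+D$, which is nonnegative, and the functionals

$$\mathsf V=2\int r\,du=2\int[(1+u)m-2j]\,du-U^2,\qquad \mathsf N=\int\frac{j'^2}{m}\,du.\tag{16}$$

By (13) and (14), *every driven ME yields a profile of mass $U$ with $\mathsf V=V$ and $\mathsf N\le N$.*

## V. Universal inequalities

### A. The general inequality

Define

$$\mathcal N(U,V)=\inf\{\mathsf N:\ (m,j)\text{ is a profile of mass }U\text{ with }\mathsf V\le V\}.\tag{17}$$

Section IV proves $N\ge\mathcal N(U,V)$, which is (1). Replacing $j$ by $|j|$ preserves $\mathsf N$ and does not increase $\mathsf V$. From now on we take $j\ge0$ and $\mathsf N<\infty$.

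Profiles form a convex set, since $D$ is concave in $m$ and the conditions $m,D\ge0$, $j^2\le mD$ define a convex cone. On this set $U$ and $\mathsf V+U^2$ are linear and $\mathsf N$ is convex. Thus $\mathcal N$ is a convex function of $(U,V+U^2)$. It is finite for $U,V>0$ (Appendix B), and hence continuous there, so (1) passes to limits. Appendix C proves the converse. Together these give our main result.

> **Theorem.** Let $U,V>0$. The triple $(U,V,N)$ is a limit of values of $(\Delta S_a,\ {\rm Var}\,\Delta s_a,\ \Delta S_{tot}-\Delta S_a)$ for MEs of Sec. II if and only if $N\ge\mathcal N(U,V)$.

### B. An explicit inequality and the large-variance limit

Let $k=\min(j,1)$. Appendix A shows that every profile satisfies

$$\int(1-k)^2m\,du\le\tfrac12\mathsf V+5\mathsf N.\tag{18}$$

Introduce $\tau(u)=\int_0^um$. For $\ell>0$ put

$$z=\frac U{2\ell},\qquad Y(\tau)=\frac{\ell\sinh[(\tau-U/2)/\ell]}{\cosh z}.$$

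With a dot denoting $d/d\tau$, completing two squares gives

$$(1-k)^2m+\ell^2\frac{k'^2}m\ \ge\ \Big(2\dot Y-\dot Y^2-\frac{Y^2}{\ell^2}\Big)m-2\frac{d(Yk)}{du}.$$

The last term integrates to zero. Since $\ddot Y=Y/\ell^2$ and $\dot Y(0)=\dot Y(U)=1$, the first term on the right integrates to $Y(U)-Y(0)$. Using (18), every driven ME therefore satisfies

$$\boxed{\ \Delta S_{tot}\ \ge\ \Delta S_a+\frac{2\ell\tanh(U/2\ell)-V/2}{\ell^2+5}\qquad\text{for all }\ell>0.\ }\tag{19}$$

The added term is also a lower bound on $\mathcal N$. If $V<2U$, it is positive for large $\ell$. If $V\ge2U$, the profile $m=\mathbf 1_{[0,U]}$, $j=0$ gives $\mathcal N=0$. Hence $\mathcal N>0$ exactly when $V<2U$.

For $0<V<2U$, let $z$ be the unique positive solution of

$$\frac V{2U}=F(z)\equiv\frac12\Big(\frac{\tanh z}z+\frac1{\cosh^2z}\Big),\tag{20}$$

and set $\ell=U/2z$ and $\Phi(z)=2z\tanh z-2z^2/\cosh^2z$. Then

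$$\frac{\ell^2}{\ell^2+5}\,\frac{\Phi(z)}U\ \le\ \mathcal N(U,V)\ \le\ \Big(1+\frac C\ell\Big)\frac{\Phi(z)}U.\tag{21}$$

The lower bound is (19). The upper bound is proved in Appendix B for $\ell\ge\ell_0$, where $C$ and $\ell_0$ are absolute constants.

Equation (20) implies $\ell\ge V/4$. The explicit inequality (19) is thus asymptotically exact whenever $V\to\infty$, uniformly in $V/2U<1$. It is also asymptotically exact as $V\uparrow2U$ at fixed $U$. Taking $z\to\infty$ and $z\to0$ gives

$$\mathcal N\sim\frac2V\quad(1\ll V\ll U),\qquad\qquad\mathcal N\sim\frac{3(2U-V)^2}{4U^3}\quad(V\uparrow2U).\tag{22}$$

In the first regime the cost is independent of $U$. An arbitrarily large adiabatic EP can be delivered with variance $V\gg1$ at a nonadiabatic cost of about $2/V$, and no protocol does better.

### C. Nearly deterministic adiabatic entropy production

For $c>0$, let $Y(u)=[(1+1/c){\rm e}^u-1]^{-1}$, so that $Y(0)=c$ and $Y'=-Y-Y^2$. We use $j'^2/m\ge2Yj'-Y^2m$, integrate by parts twice, and insert $m+D'=\mathbf 1_{u<U}$:

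$$\mathsf N\ \ge\ \int\big[(Y+Y^2)(D-r)+Ym\big]du\ =\ \int_0^UY\,du-\int(Y+Y^2)\,r\,du .$$

Since $Y\le c$ and $r\ge0$, every driven ME satisfies

$$\boxed{\ \Delta S_{tot}\ \ge\ \Delta S_a+\ln\big[1+c\,(1-{\rm e}^{-U})\big]-\frac{c(1+c)}2\,V\qquad\text{for all }c>0.\ }\tag{23}$$

The choice $c=V^{-1/2}$, together with a profile from Appendix B, shows that for fixed $U$ and $V\to0$,

$$-\frac12-o(1)\ \le\ \mathcal N(U,V)-\ln\frac{1-{\rm e}^{-U}}{\sqrt V}\ \le\ 2+o(1).\tag{24}$$

The optimal cost therefore diverges as $\frac12\ln(1/V)$.

### D. Steady states and the fluctuation theorems

Dropping $\mathcal N$ from (1) gives the inequality of Ref. [1]. Setting $N=0$ gives $V\ge2U$, which contains the finite-time steady-state bound on the variance of the EP [10,11].

The new inequalities do not follow from the FTs. Consider the two-point law [20]

$$\Delta s_{na}=0,\qquad{\rm Prob}(\Delta s_a=\pm a)=\frac{{\rm e}^{\pm a/2}}{2\cosh(a/2)},\qquad a>0 .$$

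It satisfies (4). It also satisfies the detailed and joint FTs [4,5], with the same law assigned to each conjugate process. However, it has $V/2U=a/\sinh a<1$ and $N=0$, so no sequence of MEs approaches its values of $(U,V,N)$. By (23), reproducing its $U$ and $V$ requires $N\ge a/2-O(\ln a)$ for large $a$.

## VI. Electron counting in a single-level quantum dot

Consider a spinless level coupled to leads $\nu=l,r$, as in Ref. [1]. Electrons enter at rates $\Gamma_\nu^+=\gamma_\nu f_\nu$ and leave at rates $\Gamma_\nu^-=\gamma_\nu(1-f_\nu)$, where $f_\nu$ is the Fermi function of the lead. Any four positive rates can be obtained by choosing the couplings and chemical potentials. With $\Gamma^\pm=\Gamma_l^\pm+\Gamma_r^\pm$, an entry from lead $\nu$ contributes

$$a_\nu=\ln\frac{\Gamma_\nu^+/\Gamma^+}{\Gamma_\nu^-/\Gamma^-}$$

to $\Delta s_a$, and an exit contributes $-a_\nu$. Given the rates, $U$ and $V$ follow from lead-resolved counting records, without reconstructing $p(t)$.

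Even this system can make $V/U$ arbitrarily small. Fix $A>0$, start with an empty dot, and switch suddenly to

$$\Gamma_l^+=1-\epsilon,\quad\Gamma_r^+=\epsilon,\quad\Gamma_l^-=\epsilon(1-\epsilon){\rm e}^{-A},\quad\Gamma^-=\epsilon$$

for a time $T=\ln(1/\epsilon)$. As $\epsilon\to0$, we have $a_l=A$ and $|a_r|=T+O(1)$.

The probability of no entry is $\epsilon$, and that of a first entry from the right is at most $\epsilon$. The number $n$ of exits is dominated by a Poisson variable of mean $\epsilon T$. Hence $\Delta s_a=A$ except on an event of probability $O(\epsilon T)$, on which $|\Delta s_a-A|=O((n+1)T)$. It follows that

$$U\to A,\qquad V=O(\epsilon T^3).$$

The bound $V\ge2U$ thus fails for the transient adiabatic EP of a jump process. Equation (7) gives $N\le-\ln\pi_0=\ln(1+1/\epsilon)$. Combining this with (23),

$$\tfrac12\ln(1/V)-O(1)\ \le\ N\ \le\ [1+o(1)]\ln(1/V).$$

A single quench of the dot is asymptotically within a factor of two of the best protocol on any network.

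## VII. Conclusions

We have determined the closure of the set of attainable values of the mean adiabatic EP, its variance and the mean nonadiabatic EP, in the region $U,V>0$. This gives the optimal form of the inequality $\Delta S_{tot}\ge\Delta S_a$ at given adiabatic mean and variance, and the exact price of violating the steady-state variance bound. The closed forms (19) and (23) hold for arbitrary driving and initial conditions.

Optimality refers to all finite networks and all durations. For a fixed device the minimal cost may be larger. Outside the asymptotic regimes of (21) and (24), $\mathcal N$ is characterized by the convex problem (17), for which we have no closed-form solution.

## Appendix A: Proof of Eq. (18)

For $0\le k\le1$ and $D\ge0$, put $\omega=D-k^2$, $\hat\omega=\min\{\omega,4k(1-k)\}$ and

$$G(k,D)=\tfrac14\hat\omega^2-2k(1-k)\hat\omega+k^4-\tfrac43k^3 .$$

This function is continuously differentiable, with

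$$G_D=\tfrac12\hat\omega-2k(1-k),\qquad G_k=(3k-2)\hat\omega,\qquad G(0,0)=0 .$$

Along a profile, $D'=\mathbf 1_{u<U}-m$, and $k'=0$ almost everywhere on $\{j\ge1\}$. Using $G_kk'\le k'^2/m+mG_k^2/4$ on $\{j<1\}$, we obtain

$$r+\frac{k'^2}m-(1-k)^2m-\frac{dG}{du}\ \ge\ \Xi\equiv mB+D-2j-G_D\mathbf 1_{u<U},\tag{A1}$$

where $B=2k-k^2+G_D-\frac14G_k^2\,\mathbf 1_{j<1}$.

*The coefficient $B$ is nonnegative.* For $j\ge1$, we have $B=1+\frac12\min(D-1,0)\ge\frac12$. For $j<1$,

$$B=j^2+\tfrac12\hat\omega-\tfrac14(3j-2)^2\hat\omega^2,\qquad -j^2\le\hat\omega\le4j(1-j).$$

The first two terms sum to at least $|\hat\omega|/2$, so it suffices to check that $(3j-2)^2|\hat\omega|\le2$. For $j\ge2/3$ both factors are at most 1. For $j\le2/3$ the product is at most $4j(2-3j)^2\le128/81$.

*For $u<U$, we have $\Xi\ge0$.* Suppose first that $j<1$. If $D=0$, then $j=0$ and $\Xi=0$. Otherwise $mD\ge j^2$ and $j|3j-2|\le1$ give

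$$D\,\Xi\ \ge\ j^2B+D\big(D-2j^2-\tfrac12\hat\omega\big)=\omega\big(\omega-\tfrac12\hat\omega\big)-\tfrac14j^2(3j-2)^2\hat\omega^2\ \ge\ \tfrac14\hat\omega^2 .$$

Now suppose that $j\ge1$, so that $\Xi=r+G_D(m-1)$. If $D\ge1$, this equals $r\ge0$. If $D<1$, then $m>1$ and

$$\Xi\ \ge\ r-(1-D)(m-1)=1-2j+mD\ \ge\ (1-j)^2 .$$

*The region $u>U$ contributes at least $-4\mathsf N$.* Here $\Xi\ge D-2j\ge-m\,\mathbf 1_{D<2j}$, because $r\ge0$. Also $D(u)=\int_u^\infty m$, so the Cauchy–Schwarz inequality gives

$$j(u)^2=\Big(\int_u^\infty j'\Big)^2\le\mathsf N\,D(u).$$

Thus $D<2j$ implies $D<4\mathsf N$. Since $D'=-m$, the integral of $m$ over $\{u>U,\ D<4\mathsf N\}$ is at most $4\mathsf N$.

We now integrate (A1). The function $G$ vanishes at $u=0$ and for large $u$, and $\int k'^2/m\le\mathsf N$. This proves (18).

## Appendix B: Nearly optimal profiles

### 1. The upper bound in Eq. (21)

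Let $\ell\ge8$ and $z=U/2\ell$. On $[0,U]$ take

$$j=1-\frac{\cosh[(u-U/2)/\ell]}{\cosh z},\qquad D=j^2\Big[1+\frac{4(1-j)}\ell\Big],\qquad m=1-D',$$

and set all three to zero elsewhere. We have $|j'|\le(1-j)/\ell$ and $0\le\partial D/\partial j\le2$. With $b=2(1-j)/\ell\le1/4$, it follows that $m\ge1-b$ and $mD\ge j^2(1-b)(1+2b)\ge j^2$. So $(m,j)$ is a profile of mass $U$.

Integration over $[0,U]$ gives

$$\int(1-j)^2=UF(z),\qquad\int(1-j)\le2UF(z),\qquad\int j'^2=\frac{\Phi(z)}U .$$

Since $j^2(1-j)\le\min\{1-(1-j)^2,\ 1-j\}$, its integral is at most $U\min(1-F,2F)\le3UF(1-F)$. Therefore

$$\frac{\mathsf V}{2U}\le F+\frac{12}\ell F(1-F),\qquad\mathsf N\le\frac{\Phi(z)}{U(1-2/\ell)}.\tag{B1}$$

It remains to remove the excess variance. Let $\Theta=\ln[F/(1-F)]$. The excess in (B1) corresponds to raising $\Theta$ by $O(1/\ell)$, uniformly in $z$. The function $-z\Theta'(z)$ is continuous and positive, with limits 2 at $z=0$ and 1 at $z=\infty$, so it is bounded away from zero. Similarly $z\Phi'/\Phi$, with limits 4 and 1, is bounded.

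We apply the construction with $z$ replaced by $(1+C'/\ell)z$, for a sufficiently large absolute constant $C'$. For large $\ell$ this gives $\mathsf V\le2UF(z)$ and changes $\Phi$ by a factor $1+O(1/\ell)$. This proves (21).

### 2. The upper bound in Eq. (24)

Take $m=1-{\rm e}^{-u}$ for $u\le U$ and $m=({\rm e}^U-1){\rm e}^{-u}$ for $u>U$. Then $\int m=U$ and $D=m$. With $j=m\min(u/\epsilon,1)$ and $\epsilon\to0$,

$$\mathsf V=4\int_0^\epsilon m\Big(1-\frac u\epsilon\Big)du\le\frac23\epsilon^2,\qquad\mathsf N=\ln\frac{1-{\rm e}^{-U}}\epsilon+2+o(1).$$

The constant 2 comes from the interval $[0,\epsilon]$.

To obtain compact support, multiply $j$ by a cutoff that falls linearly from 1 to 0 on $[R,R+1]$. Spread the mass of $m$ lying beyond $R+1$ uniformly over $[R+1,R+2]$. The resulting changes in $\mathsf V$ and $\mathsf N$ vanish as $R\to\infty$. Choosing $\epsilon=\sqrt V$ proves (24). Since $\mathcal N$ is nonincreasing in $V$, it is finite for all $U,V>0$.

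## Appendix C: Protocols that approach the bound

Fix $U,V>0$ and a profile with $j\ge0$, $\mathsf V\le V$ and $\mathsf N$ close to $\mathcal N(U,V)$. We smooth the profile, encode it in an auxiliary Markov chain, and then implement that chain by driving.

### 1. Smoothing the profile

Convolve $m$ and $j$ with a smooth probability density supported in $[\epsilon_0,2\epsilon_0]$. Because this shifts mass to the right, the new $D$ is at least the convolution of the old one. By the Cauchy–Schwarz inequality, the result is a profile and $\mathsf N$ does not increase. By (16), $\mathsf V$ changes by $O(\epsilon_0)$.

Choose rational numbers $\alpha\in(0,\epsilon_0)$ and $\beta>U+1$, with $\beta$ beyond the support. Mix in, with a small weight $\kappa$, the profile with $j=0$ and $m=U/(\beta-\alpha)$ on $[\alpha,\beta]$. That profile has $D>0$ on $(0,\beta)$ and $\mathsf V=U(\alpha+\beta+2-U)$. By taking $\kappa$ small and adjusting $\kappa\beta$, we can bring $\mathsf V$ arbitrarily close to $V$ without increasing $\mathsf N$.

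We may therefore assume that:

- $m$ is smooth and positive on $[\alpha,\beta]$ and zero outside;
- $j\ge0$ is smooth and vanishes near $\alpha$ and $\beta$;
- $D>j^2/m$ on $[\alpha,\beta)$.

### 2. An auxiliary chain

The states are levels $x=0,\delta,2\delta,\dots,\beta$, with $\alpha$ on the grid. We shall let $\delta\to0$ at fixed $\eta>0$, and then $\eta\to0$. Constants in $O(\delta)$ may depend on $\eta$.

The levels in $[\alpha,\beta]$ form a ring. Put $h_x=j(x)+\eta$ and $q_x=h_x/[\delta\,m(x)]$, and define

$$Q_{x\to x+\delta}=q_x,\quad Q_{x+\delta\to x}=q_x+1\quad(\alpha\le x<\beta),\qquad Q_{\alpha\to\beta}=1+\eta,\quad Q_{\beta\to\alpha}=\eta .$$

These fluxes carry a unit current around the ring. Hence the rates $W_e=h_xQ_e$ have steady state $\pi_x\propto1/h_x$ and adiabatic increments $a_e=\ln(Q_e/Q_{\bar e})$. Set

$$\xi_e=a_e+y-x,\qquad\sigma_x=\sum_{e\text{ from }x}W_ea_e,\qquad b_x=\sum_{e\text{ from }x}W_e\xi_e,\qquad U_\delta=\sum_x\sigma_x .$$

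Let $L=\ln(1+1/\eta)$. Expanding $\ln(1+1/q_x)$ gives

$$\begin{aligned}
&\sigma_x=\delta\,m(x)+O(\delta^2),\quad b_x=O(\delta)\qquad(\alpha<x<\beta),\\
&\sigma_\beta,\ b_\beta=\eta+O(\eta^2L)+O(\delta),\qquad\sigma_\alpha,\ b_\alpha=O(\eta L)+O(\delta).
\end{aligned}\tag{C1}$$

In particular $U_\delta\to U$.

Make level 0 absorbing. From each level $x>0$, add auxiliary jumps to $x\pm\delta$ that carry no adiabatic entropy, with rates given by

$$\delta R_x^+=\sum_{x'>x}\sigma_{x'}-(U_\delta-x)_+-{\sum_e}'\,W_e|y-x|,\qquad\delta R_x^-=\delta R_x^++b_x.\tag{C2}$$

The primed sum runs over ring transitions $x'\to y$ for which exactly one of $x'$ and $y$ exceeds $x$.

*These are valid rates.* For $0<x<\alpha$, we have $\delta R_x^\pm=\min(x,U_\delta)>0$. At the top, $R_\beta^+=0$ and $\delta R_\beta^-=b_\beta>0$. For $\alpha\le x<\beta$,

$$\delta R_x^+=\int_x^\beta m-(U_\delta-x)_+-\frac{h_x^2}{m(x)}+\eta(1-\beta+x)+O(\eta^2L)+O(\delta).$$

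This converges uniformly to $D-j^2/m$, so it is positive away from $\beta$. On a fixed neighborhood of $\beta$ where $j=0$ and $\beta-x\le\frac12$, it is at least $\eta/2-O(\eta^2L)-O(\delta)>0$. By (C1), every $R_x^-$ is then positive as well, so absorption is certain.

*Each level $x>0$ has mean occupation time 1.* Start the chain from the distribution $\rho_0$ of mean $U_\delta$ supported on the two levels adjacent to $U_\delta$. Let $\mathcal L$ be the generator of the full chain. The mean occupation times $o_x$ are uniquely determined by

$$\sum_{x>0}o_x(\mathcal Lf)(x)=-\langle f\rangle_{\rho_0}\qquad\text{for all }f\text{ with }f(0)=0 .$$

Insert $o\equiv1$ and $f=(\,\cdot-x)_+$. For $x>0$ the equation is (C2), and for $x=0$ it is the definition of $U_\delta$. These functions span all $f$ with $f(0)=0$, which proves the claim.

*The chain reproduces the profile.* By the second relation in (C2), the level plus the accumulated $a_e$ is a martingale. The entropy accumulated until absorption therefore has mean $U_\delta$ and variance

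$$O(\delta^2)+\sum_eW_e\xi_e^2+\delta^2\sum_{x>0}(R_x^++R_x^-)\ \longrightarrow\ 2\int\frac{(m-j)^2}m+2\int\Big(D-\frac{j^2}m\Big)=\mathsf V.\tag{C3}$$

The link between $\alpha$ and $\beta$ contributes only $O(\eta L^2)$ here. Since $h_\alpha=h_\beta$, we also have

$$\sum_eW_e\ln\frac{h_x}{h_y}=\sum_{\alpha\le x<\beta}\big[h_{x+\delta}+q_x(h_{x+\delta}-h_x)\big]\ln\frac{h_{x+\delta}}{h_x}\ \longrightarrow\ \int\Big(j'+\frac{j'^2}m\Big)=\mathsf N.\tag{C4}$$

### 3. Operations with vanishing cost

The auxiliary jumps cannot simply be added to the ring rates, because they would change the steady state. We perform them in separate stages, using the following fact, which is a version of a result of Owen, Kolchinsky and Wolpert [19]:

*For a known input distribution, any stochastic matrix $\Pi$ can be approximated, using extra states, by a protocol with $\Delta s_a=0$ and arbitrarily small $N$.*

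To prove this, partition the states into blocks. Suppose that the conditional distribution $\mu$ in a block is to be replaced by $\mu'$, independently of the starting state in that block. Choose positive distributions $\mu^0$ near $\mu$ and $\mu^n$ near $\mu'$, and interpolate linearly between them. In stage $i$, let the system relax for a long time with rate $\mu^i_y$ for each jump $x\to y$ within the block. Each stage obeys detailed balance. By (7), the cost per unit probability in the block approaches

$$H(\mu\|\mu^0)+\sum_{i<n}H(\mu^i\|\mu^{i+1})=H(\mu\|\mu^0)+O(1/n),$$

which can be made arbitrarily small.

Now add states $(x,y)$. First use the blocks $\{x\}\cup\{(x,y)\}_y$, with target weight $\Pi_{yx}$ on $(x,y)$. Then use the blocks $\{y\}\cup\{(x,y)\}_x$, with target concentrated on $y$. The composition approximates $\Pi$.

These stages, and the ring stages below, have disconnected networks but admit a positive stationary distribution $\pi$. Adding transitions $x\to y$ of rate $\zeta\pi_y$ between all states makes $\pi$ the unique steady state. The added transitions have $a_e=0$. For a fixed finite sequence of stages, their effect on $U$, $V$ and $N$ vanishes as $\zeta\to0$.

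### 4. The protocol

A round consists of running the ring for a time $\epsilon$ and then applying, by the operation above, the time-$\epsilon$ transition matrix of the auxiliary jumps. Let $\rho_i$ be the vector of probabilities of the levels $x>0$ after $i$ rounds. It decays geometrically in $i$.

Let $R$ be the auxiliary rate matrix restricted to these levels. Let $W(\gamma)$ be the ring rate matrix with each jump weighted by ${\rm e}^{\gamma a_e}$. For small complex $\gamma$, the spectrum of $R+W(\gamma)$ lies in the open left half-plane, and uniformly in such $\gamma$,

$$\epsilon\big[1-{\rm e}^{\epsilon R}{\rm e}^{\epsilon W(\gamma)}\big]^{-1}\to-[R+W(\gamma)]^{-1}\qquad(\epsilon\to0).$$

Hence the generating function of the entropy accumulated until absorption converges to that of the auxiliary chain, and so do its mean and variance. At $\gamma=0$ the same limit gives $\epsilon\sum_i\rho_i\to(1,\dots,1)$.

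A ring stage with input $\rho$ costs $\mathcal C(\rho)=H(\rho\|\pi)-H({\rm e}^{\epsilon W}\rho\|\pi)$. This function is continuous and homogeneous of degree one on nonnegative vectors. Therefore

$$\mathcal C\Big(\sum_i\rho_i\Big)=\frac1\epsilon\,\mathcal C\Big(\epsilon\sum_i\rho_i\Big)\ \longrightarrow\ \sum_eW_e\ln\frac{h_x}{h_y}.\tag{C5}$$

A single starting time would cost $\sum_i\mathcal C(\rho_i)$. To obtain (C5) instead, we randomize the starting time. Prepare the system uniformly on $n$ additional waiting states. Just before round $i\le n$, transfer the $i$th waiting state to the distribution $\rho_0$ by an operation of vanishing cost. Run $2n$ rounds in all. The total cost of the ring stages is

$$\frac1n\sum_{i=1}^{2n}\mathcal C\Big(\sum_{l=\max(0,\,i-n)}^{i-1}\rho_l\Big)\ \longrightarrow\ \mathcal C\Big(\sum_{l\ge0}\rho_l\Big)\qquad(n\to\infty).$$

Indeed, the first $n$ terms form a Cesàro mean of a convergent sequence, and the last $n$ involve only decaying tails. Every trajectory undergoes at least $n$ rounds, so the moments of $\Delta s_a$ converge to those computed up to absorption.

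We choose the parameters in the order $\eta$, $\delta$, $\epsilon$, $n$, the accuracy of the operations in step 3, and finally $\zeta$. Each operation is designed for the distribution that it receives at $\zeta=0$. By (C3)–(C5), the resulting MEs approach $(U,\mathsf V,\mathsf N)$, and hence $(U,V,\mathcal N(U,V))$. Any larger $N$ is obtained by appending a detailed-balance relaxation of suitable cost (7), which leaves $\Delta s_a$ unchanged.

All rates used are compatible with local detailed balance. Assign distinct particle numbers to the states, give each pair of transitions its own reservoir, and choose its chemical potential to produce the required ratio of rates. This completes the proof of the theorem.

## References

1. M. Esposito, U. Harbola and S. Mukamel, Phys. Rev. E **76**, 031132 (2007); arXiv:0707.0962.
2. T. Hatano and S.-i. Sasa, Phys. Rev. Lett. **86**, 3463 (2001).
3. U. Seifert, Phys. Rev. Lett. **95**, 040602 (2005); T. Speck and U. Seifert, J. Phys. A **38**, L581 (2005).
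4. M. Esposito and C. Van den Broeck, Phys. Rev. Lett. **104**, 090601 (2010).
5. R. García-García, D. Domínguez, V. Lecomte and A. B. Kolton, Phys. Rev. E **82**, 030104(R) (2010).
6. R. Chétrite, S. Gupta, I. Neri and É. Roldán, EPL **124**, 60006 (2018).
7. N. Shiraishi, K. Funo and K. Saito, Phys. Rev. Lett. **121**, 070601 (2018).
8. A. Dechant, S.-i. Sasa and S. Ito, arXiv:2202.04331.
9. T. Kamijima, S. Ito, A. Dechant and T. Sagawa, arXiv:2207.05332.
10. A. C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015); P. Pietzonka, F. Ritort and U. Seifert, Phys. Rev. E **96**, 012101 (2017); J. M. Horowitz and T. R. Gingrich, Phys. Rev. E **96**, 020103(R) (2017).
11. S. Pigolotti, I. Neri, É. Roldán and F. Jülicher, Phys. Rev. Lett. **119**, 140604 (2017).
12. T. Koyuk and U. Seifert, Phys. Rev. Lett. **125**, 260604 (2020); K. Liu, Z. Gong and M. Ueda, Phys. Rev. Lett. **125**, 140602 (2020).
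13. T. Aslyamov and M. Esposito, arXiv:2604.24626.
14. T. Van Vu, V. T. Vo, R. Bao and K. Saito, arXiv:2611.26267.
15. K. Yoshimura, A. Kolchinsky, A. Dechant and S. Ito, arXiv:2205.15227.
16. H.-M. Chun and J. D. Noh, Phys. Rev. E **99**, 012136 (2019); arXiv:1810.01121.
17. K. Funo, T. Shitara and M. Ueda, arXiv:1609.00174.
18. See, for example, T. Lupu, Ann. Probab. **44**, 2117 (2016).
19. J. A. Owen, A. Kolchinsky and D. H. Wolpert, New J. Phys. **21**, 013022 (2019); arXiv:1709.00765.
20. N. Merhav and Y. Kafri, J. Stat. Mech. P12022 (2010); A. M. Timpanaro, G. Guarnieri, J. Goold and G. T. Landi, Phys. Rev. Lett. **123**, 090604 (2019).
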